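# The projective modules over a noncommutative torus that carry a Levi-Civita connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnlind and Wilson proved that a real metric calculus has at most one Levi-Civita connection. We determine the modules on which such a connection can exist, over every non-rational noncommutative $n$-torus. A non-free projective module carries one for a positive metric exactly when its dimension lies in $(1,n)$. For metrics of arbitrary signature, the sharp lower threshold is $4n/(n^2+n+2)$.

## 1. Introduction

Let $A$ be a unital $*$-algebra, and let $\mathfrak g$ be a real Lie algebra of hermitian derivations with basis $\partial_1,\dots,\partial_n$. A *real metric calculus* [AW] consists of a right $A$-module $M$, a nondegenerate hermitian form $h$ on $M$, and a linear map $\varphi:\mathfrak g\to M$. The elements $E_a=\varphi(\partial_a)$ must generate $M$, and each $h_{ab}=h(E_a,E_b)$ must be hermitian.

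A *Levi-Civita connection* is an $h$-compatible connection such that $\nabla_aE_b-\nabla_bE_a=\varphi([\partial_a,\partial_b])$ and all $h(\nabla_aE_b,E_c)$ are hermitian. A real metric calculus with such a connection is a *pseudo-Riemannian calculus*.

### Previous results

The main theorem of [AW] says that there is at most one Levi-Civita connection. On existence, the following is known.

* The connection exists if the $E_a$ form a basis and $(h_{ab})$ is invertible. See [Ro] for tori, and [AW, Cor. 3.8] and [ATN] in general.
* Tiger Norkvist [TN] gave equations deciding existence for a given projective calculus. He asked when $\varphi$ can be chosen so that the connection exists, and answered this for the module $\mathbb C^N$ over $\mathrm{Mat}_N(\mathbb C)$. The condition there is that $\mathfrak g$ is not semisimple and has a common eigenvector.
* There are existence theorems for derivation based one-forms [AH] and for centred bimodules [FMR]. Over a simple noncommutative torus with its standard derivations, these modules are free.

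To my knowledge, no non-free module over a simple noncommutative torus was known to carry a pseudo-Riemannian calculus for the standard derivations, and no lower bound on its dimension was known.

### The new result

Let $A=A_\Theta^\infty$ be the smooth noncommutative $n$-torus, where $n\ge2$ and $\Theta$ has an irrational entry. Let $\mathfrak g$ be spanned by the standard derivations $\partial_aU^m=2\pi\mathrm i\,m_aU^m$, $m\in\mathbb Z^n$. Let $\tau$ be the canonical trace, and put
$$\dim M=\tau[M],\qquad c_n=\frac{4n}{n^2+n+2}.$$
Thus $c_2=1$, $c_3=6/7$ and $c_4=8/11$.

**Main Theorem.** *Let $M\ne0$ be a finitely generated projective $A$-module.*

*(a) $M$ carries a pseudo-Riemannian calculus with positive metric if and only if $1<\dim M<n$, or $M\cong A$, or $M\cong A^n$.*

*(b) If $M$ carries a pseudo-Riemannian calculus of any signature, then $c_n\le\dim M<n$ or $M\cong A^n$. Conversely, every $M$ with $c_n<\dim M<n$ carries one.*

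*In both existence statements the metric can be taken invertible.*

All positive invertible metrics on $M$ are isometric, by taking square roots. So (a) answers the question of [TN] over $A$ for every such metric.

For $n=2$ the trace is injective on $K_0(A)$, and in either part the condition becomes $1\le\dim M\le2$. In particular, every Heisenberg module in this range carries a Levi-Civita connection. The lower bounds come from the connection: every module $pA$, with $p\in A$ a projection, carries a real metric calculus, with $E_1=p$ and the other $E_a$ zero.

The dimensions of projective modules are dense in $(0,\infty)$, so $c_n$ is optimal. One case is left undecided: indefinite metrics with $n\ge3$ and $\dim M=c_n$ exactly. For almost every $\Theta$ no module has this dimension, since $\tau(K_0(A))$ is generated by $1$ and the Pfaffians of the principal submatrices of $\Theta$ [El]. I do not claim that the calculi constructed here satisfy the extra reality condition of [AW, §4].

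### Standard facts

The algebra $A$ and its matrix algebras are closed under holomorphic functional calculus in their $C^*$-completions. Hence $A$ and its completion $\bar A$ have the same projective modules up to isomorphism. The group $K_0(A)$ is torsion-free [El].

We also use Rieffel's theorems [Ri]. Every class in $K_0(A)$ of positive trace is the class of a projective module, and projective modules with the same class are isomorphic (cancellation).

An index repeated once up and once down is summed, except in statements about a fixed component.

## 2. Reduction to a matrix problem

For a symmetric array $T_{ab}\in A$ put
$$K_{abc}(T)=\tfrac12(\partial_aT_{bc}+\partial_bT_{ac}-\partial_cT_{ab}).$$
Since $\mathfrak g$ is abelian, [AW, Props. 3.5, 3.7] say that a connection is Levi-Civita exactly when $h(\nabla_aE_b,E_c)=K_{abc}(h)$.

Call a matrix $h\in M_n(A)$ *admissible* if

1. $h_{ab}=h_{ba}=h_{ab}^*$;
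2. $0$ is not an accumulation point of the spectrum of $h$;
3. $K_{abc}(h)v^c=0$ for all $v\in\ker h\subset A^n$.

**Lemma 1.** *If $h$ is admissible, then $A^n/\ker h$ is projective and carries a pseudo-Riemannian calculus with invertible metric. The metric is positive if $h\ge0$.*

*Proof.* By condition 2, the support projection $Q$ of $h$ and the inverse $h^+$ of $h$ on its support lie in $M_n(A)$. Give $M=QA^n$ the metric $u^*hv$, and let $E_a$ be the columns of $Q$.

Write $K=K(h)$ and put $F_{ab}=h^+(K_{ab1},\dots,K_{abn})^T$. Condition 3 gives $h(F_{ab},E_c)=K_{abc}$. Define
$$\nabla_a(E_bv^b)=F_{ab}v^b+E_b\,\partial_av^b.$$
If $E_bv^b=0$, then the inner product of $E_c$ with the right side is
$$K_{abc}v^b+h_{cb}\partial_av^b=(K_{abc}-\partial_ah_{bc})v^b=-K_{acb}v^b=0.$$
So $\nabla$ is well defined, and it satisfies Koszul's formula. ∎

## 3. The obstructions

**Proposition 2.** *Let $\mathcal N$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $n\ge2$. Suppose that the elements $h_{ab}=h_{ba}=h_{ab}^*$, $1\le a,b\le n$, generate $\mathcal N$ as a right ideal. Let $\operatorname{rk}h\in[0,n]$ be the trace of the support projection of the matrix $h$.*

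*(i) $\operatorname{rk}h\ge c_n$.*

*(ii) If $h\ge0$, then $k=\sum_ah_{aa}$ is invertible and $\operatorname{rk}h\ge1$. If equality holds, then $g=(k^{-1/2}h_{ab}k^{-1/2})$ is a projection with commuting entries.*

For matrix algebras, (i) is a case of Söderberg's inequalities for level modules, which he derived from the since-proved Boij–Söderberg conjecture [Sö, §4]. We need it for continuous dimension and prove it directly. The inequality $g\le1$ in the proof of (ii) is the reduction criterion of quantum information theory [HH].

*Proof of (i).* We work with finitely generated projective modules over the regular ring $\mathcal U$ of operators affiliated with $\mathcal N$. Kernels, images and cokernels of maps between such modules are again such modules, exact sequences split, and dimension is additive and faithful [Lü, Ch. 8].

Put $H_0=H_2=\mathcal U$ and $H_1=\mathcal U^n/\ker h$. The module $H_1$ has dimension $\ell=\operatorname{rk}h$, and $h$ induces a nondegenerate hermitian form on it. For $x\in\mathbb R^n$, let $E_x$ be its class in $H_1$. We write $x$ for both of the maps
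$$H_0\to H_1,\ z\mapsto E_xz,\qquad H_1\to H_2,\ u\mapsto\langle E_x,u\rangle .$$
Then $xy=yx$ on $H_0$, and $H_{j+1}=\sum_xxH_j$ for $j=0,1$.

*Step 1: a generic direction.* Let $P(x)$ be a matrix over $\mathcal N$ depending polynomially on $x$. Rank is lower semicontinuous in norm, because it is the supremum over $\varepsilon>0$ of the traces of $P^*P(\varepsilon+P^*P)^{-1}$. So $\operatorname{rk}P(x)$ is continuous at all points of a dense $G_\delta$ set.

Let $x$ be such a point, let $y\in\mathbb R^n$, and write $P(x+\lambda y)=\sum\lambda^jP_j$. Let $S_\varepsilon$ be the $3\times3$ matrix with diagonal $(0,\varepsilon,2\varepsilon)$, ones just below the diagonal, and zeros elsewhere. Diagonalizing $S_\varepsilon$ for $\varepsilon\neq0$ gives
$$\operatorname{rk}\sum_jS_\varepsilon^j\otimes P_j=\sum_{i=0}^2\operatorname{rk}P(x+i\varepsilon y)\longrightarrow3\operatorname{rk}P_0 .$$
So the kernel of $\sum S_0^j\otimes P_j$ has dimension at least $3\dim\ker P_0$. This kernel consists of the triples $(z,z_1,z_2)$ with
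$$P_0z=0,\qquad P_0z_1+P_1z=0,\qquad P_0z_2+P_1z_1+P_2z=0 .$$
The triples with $z=0$ form a module of dimension at most $2\dim\ker P_0$. Hence every $z\in\ker P_0$ extends to a triple.

Fix $x$ generic for both the row $(x^ah_{ab})_b$ and the element $x^ax^bh_{ab}$. Put $N=\ker(x|H_1)$ and $Z=\ker(x^2|H_0)$. For every $y$ we obtain $yN\subset xH_1$. For every $z\in Z$ we also obtain $z_1,z_2\in H_0$ with
$$x^2z_1+2xyz=0,\qquad x^2z_2+2xyz_1+y^2z=0. \tag{1}$$

We have $N=(xH_0)^\perp$. Put $R=xZ=xH_0\cap N$, $r=\dim R$ and $\rho=\dim x^2H_0$. Then $\dim xH_0=\dim xH_1=\rho+r$ and $R^\perp=xH_0+N$. The module
$$H'=R^\perp/R=(xH_0/R)\oplus(N/R)$$
has dimension $\ell-2r$, and its two summands are orthogonal and nondegenerate. The first summand has dimension $\rho$, so
$$\rho\le\ell-2r. \tag{2}$$
The module $W=H_1/R^\perp$ has dimension $r$.

*Step 2: Cartan's inequality.* Each $y$ maps $R^\perp$ into $xH_1$, so it induces maps $H_0\to W\to\bar H:=H_2/xH_1$. Complete $x$ to a basis by $y_1,\dots,y_{n-1}$, and let $W_j=\sum_{i\le j}y_iH_0\subset W$. Then $W_{n-1}=W$. Order the $y_j$ greedily, so that $a_j=\dim(W_j/W_{j-1})$ is nonincreasing.

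Choose complements $W_j=W_{j-1}\oplus C_j$. Commutativity gives $y_iW_{i-1}\subset\sum_{j<i}y_jW$, so by induction $\bar H=\sum_{i\le j}y_iC_j$. By Chebyshev's sum inequality,
$$1-\rho-r=\dim\bar H\le\sum_{j=1}^{n-1}j\,a_j\le\frac n2\,r. \tag{3}$$

*Step 3: isotropy.* Fix $y$. For $z\in Z$, the first equation in (1) gives $yz=\beta+\nu$, with $\beta=-\frac12xz_1\in xH_0$ and $\nu\in N$. So $yZ$ has an image $Y$ in $H'$.

Let also $z'\in Z$, with $yz'=\beta'+\nu'$. Multiplying the second equation in (1) on the left by $z'^*$ gives
$$0=2\langle yz',xz_1\rangle+\langle yz',yz\rangle=\langle\nu',\nu\rangle-3\langle\beta',\beta\rangle .$$
The last expression is a nondegenerate form on $H'$. Hence $\dim Y\le(\ell-2r)/2$.

The pairing between $R$ and $W$ is perfect. So the dimension of the image of $yH_0$ in $W$ equals the rank of the pairing $\langle xz,yw\rangle=\langle yz,xw\rangle$ on $Z\times H_0$. This rank is at most $\dim Y$. Summing over $y_1,\dots,y_{n-1}$ gives $r\le(n-1)(\ell-2r)/2$, that is,
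$$r\le\frac{n-1}{2n}\,\ell. \tag{4}$$

Combining (3), (2) and (4),
$$1\le\rho+\frac{n+2}2\,r\le\ell+\frac{n-2}2\,r\le\frac{n^2+n+2}{4n}\,\ell .$$

*Proof of (ii).* If $k$ were not invertible, some state would vanish on every $h_{aa}$. By positivity of $h$, its GNS vector would be killed by every $h_{ab}$, contradicting the hypothesis.

The matrix $g$ is positive, $g_{ab}=g_{ba}$, and $\sum g_{aa}=1$. In terms of matrix units, put $L_{ab}=e_{ab}-e_{ba}$. Then
$$1-g=\sum_{a<b}L_{ab}\,g\,L_{ab}^*\ge0.$$
So $0\le g\le1$ and $g$ has trace $1$. Hence $\operatorname{rk}h=\operatorname{rk}g\ge1$, with equality only if $g$ is a projection.

In that case, multiplying the identity by $g$ on both sides gives $gL_{ab}g=0$, that is, $g_{ca}g_{bd}=g_{cb}g_{ad}$. Thus $g_{ca}g_{bd}$ is symmetric in all four indices, and the entries commute. ∎

### Necessity in the Main Theorem

The module $M$ is a direct summand of $A^n$, so $\dim M<n$ or $M\cong A^n$. By nondegeneracy, $M\cong hA^n$. Hence $h\neq0$ and $\operatorname{rk}h\le\dim M$.

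A Levi-Civita connection satisfies
$$\partial_ah_{bc}=h(E_c,\nabla_aE_b)+h(E_b,\nabla_aE_c)\in\sum_{p,q}h_{pq}A. \tag{5}$$
So the row $\mathbf h$ of all entries of $h$ satisfies $\partial_a\mathbf h=\mathbf hY_a$ for some matrices $Y_a$ over $A$. Along each one-parameter subgroup of the $\mathbb T^n$-action this is a linear differential equation. Solving it shows that every translate of $\mathbf h$ has the form $\mathbf hG$, with $G$ a matrix over $\bar A$.

The closure of $\sum h_{ab}\bar A$ is therefore $\mathbb T^n$-invariant. It contains a nonzero Fourier component of some $h_{ab}$, which is invertible. A dense right ideal of $\bar A$ is all of $\bar A$, so $\sum h_{ab}\bar A=\bar A$. Proposition 2 now gives $\dim M\ge c_n$, and $\dim M\ge1$ if $h$ is positive.

Finally, suppose that $h\ge0$ and $\dim M=1$. Then $M\cong gA^n$. The entries of $g$ generate a commutative algebra $C(X)$, over which $g$ is a real symmetric projection of rank one. So $g$ defines a complexified real line bundle, and $z=[g]-1$ is nilpotent with $z^2=-2z$. Hence $z$ is torsion, and its image in $K_0(A)$ vanishes. By cancellation, $M\cong A$. ∎

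The same argument extends the eigenvector obstruction of [TN] to all modules over matrix algebras.

**Corollary 3.** *Let $\mathfrak g\subset\mathfrak{su}(N)$ have dimension $n\ge2$. Suppose that $(\mathbb C^N)^k$, $k\geq1$, carries a pseudo-Riemannian calculus over $\mathrm{Mat}_N(\mathbb C)$. Then $\mathbb C^N$ has a nonzero $\mathfrak g$-invariant subspace of dimension at most $k/c_n$, and at most $k$ if the metric is definite.*

*Proof.* By (5), the right ideal $p\,\mathrm{Mat}_N$ generated by the $h_{ab}$ is $\mathfrak g$-stable. So the range of the projection $p$ is invariant. The matrix $h$ has ordinary rank $k$. Apply Proposition 2 to $p\,\mathrm{Mat}_N\,p$. ∎

## 4. Localizing on a circle

After a change of basis of $\mathbb Z^n$, we may assume that $\Theta_{1k}$ is irrational for every $k\ge2$. Normalize the monomials so that $(U^m)^*=U^{-m}$.

Let $\mathbb T=\mathbb R/\mathbb Z$. We identify $f\in C^\infty(\mathbb T)$ with $f(U_1)\in A$ and call such elements *functions*. With $e_a=\delta_{a1}$, we have
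$$\partial_af=e_af',\qquad U^mfU^{-m}=f(\cdot-t(m)).$$
Here $t:\mathbb Z^n\to\mathbb T$ is a homomorphism that vanishes on the first basis vector and is irrational on the others. If $t(\mu)$ is irrational, then $t(\lambda\mu)$ enters any given open arc for arbitrarily large integers $\lambda$ of either sign. The vectors $\mu$ with $t(\mu)$ rational lie in a proper subspace.

Write $a=\sum f_mU^m$, with $m_1=0$. The *left support* of $a$ is the closure of $\bigcup\operatorname{supp}f_m$. Its *right support* is the left support of $a^*$, and its *support* is the union of the two. We use three immediate facts.

* Derivatives do not enlarge left or right supports.
* $ab=0$ if the right support of $a$ misses the left support of $b$.
* If $d\ge0$ is a function and $du=0$, then $u$ has left support in $\{d=0\}$, and $d'u=0$.

**Rieffel projections.** Let $0<r<1$ with $r\equiv t(m)$, let $x_0\in\mathbb T$, and let $\varepsilon$ be small. Choose a function $f$ as follows:

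* $f$ rises from $0$ to $1$ on $\Delta=[x_0-\varepsilon,x_0+\varepsilon]$;
* $f(x+r)=1-f(x)$ for $x\in\Delta$;
* $f=1$ between $\Delta$ and $\Delta+r$, and $f=0$ elsewhere;
* $g=1_\Delta\sqrt{f-f^2}$ is smooth.

Then $f+U^mg+gU^{-m}$ is a projection of trace $r$. It differs from a function only near its *ends* $x_0$ and $x_0+r$.

## 5. Positive metrics

We start from a degenerate diagonal metric and twist its kernel, in the spirit of Nash's spirals. The twisted kernel is independent of its own derivatives. This lets us cut it down to a prescribed submodule without losing condition 3.

Put $(a,b)=\tau(a^*b)$. Subscripts on $\sigma$ and $\psi$ denote derivatives.

**Lemma 4.** *Let $P\subset\{1,\dots,n\}$ contain $1$ and some $k\ge2$, and let $O$ be an open arc. There is a finite sum $\sigma=\sum_{m\in F}\rho_mU^m$, with $F\subset\mathbb Z^P$ and the $t(m)$ distinct points of $O$, such that:*

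*(i) $(\sigma_a,\sigma_b)=\delta_{ab}$ for $a,b\in P$;*

*(ii) the inner product of two derivatives of $\sigma$, of orders $\geq0$, vanishes if the total order is $1$ or $3$, and is real if the total order is even;*

*(iii) the $\sigma_{ka}$, $a\in P$, are linearly independent.*

*Proof.* Rational matrices are dense in the orthogonal group. So $\mathbb R^P$ has an orthogonal basis of integer vectors $\mu$ with $\mu_k\ne0$ and $t(\mu)$ irrational.

For each such $\mu$, choose integers $0<\lambda_1<-\lambda_2<\lambda_3$ so that all the points $t(\lambda_i\mu)$ are distinct and lie in $O$. Since $\lambda_1^2<\lambda_2^2<\lambda_3^2$, there are $w_i>0$ with
$$\sum w_i\lambda_i=\sum w_i\lambda_i^3=0,\qquad4\pi^2|\mu|^2\sum w_i\lambda_i^2=1 .$$
Put $\rho_{\lambda_i\mu}=\sqrt{w_i}$. Statements (i) and (ii) follow from these moment identities. Statement (iii) holds because the $\mu$ span $\mathbb R^P$ and $\mu_k\neq0$. ∎

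Fix a closed arc $G$. A *system of stations* is a finite family of disjoint closed arcs $S_i$, disjoint from $G$, each equipped with an element $\sigma^i$ from Lemma 4 of some *type* $(P,k)$. We require that all the arcs $S_i+t(m)$, $m\in F_i$, be disjoint and lie in $G$.

By Lemma 4, stations of any prescribed types exist around any finitely many points outside $G$. Their translates can be placed in any prescribed subarc of $G$.

**Proposition 5.** *Let $p_j$ be finitely many projections supported off $G$. Let a system of stations be partitioned into sets $I_j$, those in $I_j$ having type $(P_j,k_j)$, and put $\Sigma_j=\bigcup_{i\in I_j}S_i$. Assume that:*

* *$p_j$ is a function plus an element supported in the interior of $\Sigma_j$;*
* *$\partial_ap_j=0$ for $a\notin P_j$;*
* *if $j'\ne j$ and $k_{j'}\in P_j$, then $\operatorname{supp}p_{j'}$ misses $\Sigma_j\cup\operatorname{supp}p_j$.*

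*Then there is an admissible $h\ge0$ with $\ker h\cong\bigoplus p_jA$, such that $h-1$ is supported in $G\cup\bigcup_j(\Sigma_j\cup\operatorname{supp}p_j)$.*

*Proof. Cutoffs.* Choose a function $0\le\kappa_j\le1$, supported in the interior of $\Sigma_j$ and equal to $1$ near the support of the non-function part of $p_j$. It commutes with $p_j$. Put
$$q_k=1-\sum_{k_j=k}p_j,\qquad b_j=\kappa_j(1-p_j),\qquad d_k=\Big(1-\sum_{k_j=k}\kappa_j^2\Big)q_k .$$
Then $q_k$ is a projection, and $q_1=d_1=1$. Each $d_k$ is a nonnegative function equal to $1$ near $G$, and
$$d_k+\sum_{k_j=k}b_j^*b_j=q_k. \tag{6}$$
Also $d_l=1$ near $\Sigma_j$ for $l\in P_j\setminus\{k_j\}$. Let $D=\operatorname{diag}(d_a)$ and $Q=\operatorname{diag}(q_a)$.

*The twist.* For $i\in I_j$, choose a real function $\chi_i$ supported in $S_i$ and equal to $1$ near $S_i\cap\operatorname{supp}\kappa_j$. Put
$$\psi=\sum_i\sigma^i\chi_i,\qquad\Psi_{ab}=e_a\psi_b+e_b\psi_a .$$
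The left support of $\psi$ lies in $G$, and its right support misses $G$. Hence $\Psi^2=0$ and $D\Psi=\Psi$.

Let $f,g$ be functions supported in $S_i,S_{i'}$, and let $a,b$ have Fourier supports in $F_i,F_{i'}$. Disjointness of the translates gives
$$f\,a^*b\,g=\delta_{ii'}\,(a,b)\,fg. \tag{7}$$
By (7) and Lemma 4, $\gamma_{ab}=\psi_a^*\psi_b$ is a diagonal matrix of real functions supported off $G$. Likewise each $\psi_{ab}^*\psi_c$ is a real function. It follows that
$$K_{abc}(\gamma)=\psi_{ab}^*\psi_c,\qquad K_{abc}(\Psi)=e_c\psi_{ab},\qquad(\Psi^*\Psi)_{ab}=\gamma_{ab}+e_ae_b\phi, \tag{8}$$
where $\phi=2\gamma_{11}+\sum_c\gamma_{cc}$. Define
$$h^0=(1-\Psi)^*D(1-\Psi)=D+\gamma+(e_ae_b\phi)-\Psi-\Psi^* .$$

*The cut.* Fix $j$ and write $k=k_j$. For $i\in I_j$, let $(\zeta^{i,a})_{a\in P_j}$ be the basis dual to $(\sigma^i_{ka})_{a\in P_j}$ within their span. Put
$$\xi_j=\sum_{i\in I_j}\Big(b_j\,\chi_i\,(\sigma^i_k)^*+\sum_{a\in P_j}(\partial_ab_j)\,\chi_i\,(\zeta^{i,a})^*\Big).$$
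Its right support lies in $G$. The $\chi_i$ are locally constant near $\operatorname{supp}b_j$, so (7) and Lemma 4 give
$$\xi_j\psi_c=\delta_{ck}\,b_j,\qquad\xi_j\psi_{ka}=\partial_ab_j. \tag{9}$$
Moreover, $\xi_j\psi_{la}$ always has right support in $\Sigma_j$, and it vanishes if $l\notin P_j$. Define
$$h_{ab}=h^0_{ab}+e_ae_b\sum_j\xi_j^*\xi_j .$$
This matrix is positive, satisfies condition 1, and has the stated support.

*Condition 2.* For $v=(1+\Psi)u$, equation (9) gives
$$v^*hv=u^*Du+\sum_j|\xi_ju^1+b_ju^{k_j}|^2,$$
where $|a|^2=a^*a$. Since $d_1=1$, equation (6) shows that
$$cQ\le(1+\Psi)^*h(1+\Psi)\le CQ$$
for some constants $c,C>0$. As $1+\Psi$ is invertible, $h$ has closed range as a Hilbert space operator, which is condition 2. Furthermore,
$$\ker h=(1+\Psi)(1-Q)A^n\cong\bigoplus_jp_jA .$$

*Condition 3.* Let $v=(1+\Psi)u\in\ker h$. Then $u^1=0$, $d_lu^l=0$ for each $l$, and $\xi_jv^1=0$ for each $j$. The component $v^1=\sum_{l\ge2}\psi_lu^l$ has left support in $G$. For $l\ge2$, the component $v^l=u^l$ has left support off $G$.

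The derivatives of $D$, $\gamma$ and $\phi$ kill $v^1$. For $l\ge2$, the element $K_{abl}(D)$ is a scalar multiple of $d_l'$, so it kills $u^l$. Also $K_{abl}$ vanishes on the matrix $(e_ae_b\phi)$. Hence, by (8),
$$K_{abc}(h^0)v^c=\sum_{l\ge2}\psi_{ab}^*\psi_lu^l-(\psi_{ab}+\psi_{ab}^*)v^1=0 .$$

It remains to show that $\partial_a(\xi_j^*\xi_j)v^c=0$ for all $a,c$. For $c\ge2$ this follows from the supports. For $c=1$ it suffices to prove $(\partial_a\xi_j)v^1=0$. By (9),
$$(\partial_a\xi_j)v^1=\sum_{l\ge2}\big(\delta_{lk}\,\partial_ab_j-\xi_j\psi_{la}\big)u^l .$$
The bracket vanishes for $l=k$ and for $l\notin P_j$. For the remaining $l$, it has right support in $\Sigma_j$, where $d_l=1$, so it kills $u^l$. ∎

### Small classes

Fix a station $S_*$ of type $(\{1,\dots,n\},2)$. Choose a Rieffel projection $q_*$ supported in its interior, and put $\varepsilon_*=\tau(q_*)$.

Suppose that $z\in K_0(A)$ and $0<\tau(z)<\varepsilon_*$. By Rieffel's theorems, $z$ and $[q_*]-z$ are classes of modules whose direct sum is $q_*A$. So $z=[p_*]$ for a projection $p_*\le q_*$, and $p_*$ is supported in the interior of $S_*$. Taking $G$ and $S_*$ inside a given arc, Proposition 5 yields the following.

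**Corollary 6.** *For every arc $I$ there is $\varepsilon_I>0$ with the following property. Each $z\in K_0(A)$ with $0<\tau(z)<\varepsilon_I$ equals $[\ker h_*]$ for an admissible $h_*$ such that $h_*-1$ is supported in $I$.*

### Existence in part (a)

For $M=A$ and $M=A^n$, use constant diagonal matrices. Now let $1<\dim M<n$, and put
$$r=\frac{n-\dim M}{n-1}\in(0,1).$$

Choose $G$ and $S_*$ disjoint from an open arc $I_0$ of length greater than $r$, with the translates of $S_*$ in one half of $G$. This fixes $\varepsilon_*$.

For $k=2,\dots,n$, choose a positive $r_k\in\mathbb Z+\Theta_{1k}\mathbb Z$ with $0<r-r_k<\varepsilon_*/n$. Choose closed arcs of length $r_k$ in $I_0$, with all endpoints distinct. Put stations of type $(\{1,k\},k)$ around the two endpoints of the $k$-th arc. Take them inside $I_0$, with translates in the other half of $G$.

Let $p_k$ be a Rieffel projection in the variables $U_1,U_k$, of trace $r_k$ and with these ends, whose non-function part is supported in the interiors of these two stations. The class
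$$z=n[1]-[M]-\sum_k[p_k]$$
has trace $\sum_k(r-r_k)\in(0,\varepsilon_*)$, so $z=[p_*]$ as above.

Proposition 5, applied to $p_2,\dots,p_n,p_*$, gives an admissible $h\ge0$ with $[A^n/\ker h]=[M]$. Cancellation and Lemma 1 finish the proof of (a). ∎

## 6. Indefinite metrics

Let $s=n(n+1)/2$, so that $c_n=2n/(s+1)$. Assume $c_n<\dim M<n$. This says that
$$\Lambda:=\frac{n-\dim M}{n(s-1)}\in\Big(0,\frac1{s+1}\Big).$$
Choose disjoint closed arcs $L,L',R,I$ with $|L|>\Lambda$ and $|R|>s\Lambda$. We shall construct an admissible $h$, with $h-1$ supported off $I$, such that
$$0<n-\dim M-\dim\ker h<\varepsilon_I. \tag{10}$$

This suffices. Take $h_*$ from Corollary 6 for the class $n[1]-[M]-[\ker h]$. The matrices $h-1$ and $h_*-1$ have disjoint supports, and these contain the left supports of the respective kernel vectors. Hence $h+h_*-1$ is admissible, with kernel $\ker h\oplus\ker h_*$. Cancellation and Lemma 1 then prove (b).

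### Step 1: packing

*There are finitely many disjoint closed arcs $J\subset L$ of total length $\Lambda$, each with linearly independent vectors $m_1,\dots,m_n\in\mathbb Z^n$, such that all the arcs $J-t(m_p+m_q)$, $p\le q$, are disjoint and lie in $R$.*

The set $X=\bigcup_{p\le q}([0,1]-4^p-4^q)$ consists of $s$ disjoint unit intervals. By Vitali's covering theorem, the interior of $R$ contains finitely many disjoint copies $c+\eta X$ with $\sum\eta>\Lambda$.

Choose $0<\eta'<\eta$ with $\sum\eta'=\Lambda$, and disjoint arcs $J=j+[0,\eta']\subset L$. With $t_p=(j-c)/2+4^p\eta$, the arcs $J-t_p-t_q$ lie in distinct components of $c+\eta X$.

Now take a basis of $\mathbb Z^n$ on which $t$ is irrational. Let $m_p$ be a nonzero multiple of its $p$-th vector, with $t(m_p)$ sufficiently close to $t_p$. This proves the claim.

Steps 2 and 3 are carried out for each $J$, and we suppress $J$ from the notation.

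### Step 2: a parallel tensor

Put
$$B_{ab}=\sum_{p\le q}(m_{p,a}m_{q,b}+m_{q,a}m_{p,b})\,U^{m_p+m_q}.$$
Define complex constants $\Gamma^d_{ab}$ by $\Gamma_{ab}^dm_{p,d}=2\pi\mathrm i\,m_{p,a}m_{p,b}$ for all $p$. Let $\mathcal D$ be the covariant derivative with these Christoffel symbols, acting on $A$-valued tensors.

It is torsion-free. It is flat, because the constant matrices $\Gamma_a$ are simultaneously diagonalizable. Direct substitution gives $\mathcal DB=0$.

For $w\in A^n$ define the Lie derivative
$$C_{ab}=(\mathcal D_aw^d)B_{db}+(\mathcal D_bw^d)B_{da}.$$
Every symmetric $T$ satisfies
$$K_{abc}(T)=\tfrac12(\mathcal D_aT_{bc}+\mathcal D_bT_{ac}-\mathcal D_cT_{ab})+\Gamma^d_{ab}T_{dc}.$$
Since $\mathcal D_a\mathcal D_bw=\mathcal D_b\mathcal D_aw$, we obtain
$$K_{abc}(B)=\Gamma_{ab}^dB_{dc},\qquad K_{abc}(C)=\Gamma^d_{ab}C_{dc}+(\mathcal D_a\mathcal D_bw^d)B_{dc}. \tag{11}$$

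### Step 3: the choice of $w$

Choose $[x_0,x_0+r]$ in the interior of $J$, with $r\equiv t(m_0)$ for some $m_0\in\mathbb Z^n$. Do this so that
$$0<n(s-1)\sum_J(|J|-r)<\varepsilon_I. \tag{12}$$
Choose a function $\chi$ supported in $J$ and equal to $1$ near $[x_0,x_0+r]$.

The integer vectors $\mu$ with $t(\mu)$ irrational are Zariski dense. So we can choose such vectors $\mu_1,\dots,\mu_{s-1}$ for which the matrices $\mu_i\mu_i^T$, together with the identity, form a basis of the symmetric matrices.

Let $\mathcal V$ be the $ns$-dimensional space of complex tensors $u^c_{ab}=u^c_{ba}$. For $\theta\in\{0,1\}$ and integers $\lambda_i$, consider the $ns$ linear forms
$$u^c_{ac},\qquad\Big(2\pi\mathrm i\,(\lambda_i\mu_i-\theta m_0)_c\,\mu_i^d+\Gamma^d_{ce}\mu_i^e\Big)u^c_{da}\qquad(1\le a\le n,\ 1\le i<s). \tag{13}$$

*These forms are independent if all $\lambda_i$ are large.* To see this, divide the second group by $\lambda_i$ and let $\lambda_i\to\infty$. A common zero of the limiting forms is a tensor $u^c_{da}$ that is skew in $(c,d)$ and symmetric in $(d,a)$. Such a tensor is zero, and independence is an open condition.

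Fix such $\lambda_i$, so that the points $x_0+t(\lambda_i\mu_i)$, over all $i$ and $J$, are distinct interior points of $L'$. Then take $\varepsilon>0$ so small that, with $\Delta=x_0+[-4\varepsilon,4\varepsilon]$:

* all the arcs $\Delta+t(\lambda_i\mu_i)$ are disjoint and lie in $L'$;
* $8\varepsilon<r$, and $\chi=1$ near $[x_0-4\varepsilon,x_0+r+4\varepsilon]$.

Choose functions $\alpha,\beta,d_J$ with values in $[0,1]$ as follows:

* $\alpha$ is supported in $x_0+(-3\varepsilon,\varepsilon)$ and equals $1$ near $x_0+[-2\varepsilon,0]$;
* $\beta$ is supported in $x_0+(-\varepsilon,3\varepsilon)$ and equals $1$ near $x_0+[0,2\varepsilon]$;
* $d_J$ vanishes exactly on $[x_0-2\varepsilon,x_0+r+2\varepsilon]$ and equals $1$ off $[x_0-3\varepsilon,x_0+r+3\varepsilon]$.

Define $C$ as in Step 2, using
$$w^d=\sum_i\mu_i^d\,U^{\lambda_i\mu_i}\,(\alpha+\beta U^{-m_0}).$$
The right support of $w$ lies in $\Delta\cup(\Delta+r)$, where $\chi=1$.

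### Step 4: the metric

Put
$$T=\sum_J(\chi B+C),\qquad d=\prod_J\prod_{p\le q}d_J\big(\cdot+t(m_p+m_q)\big).$$
The matrix $T$ has left support in $L\cup L'$ and right support in $R$. The function $1-d$ is supported in $R$.

Choose a Rieffel projection $\Pi$ supported off $L\cup L'\cup I$, with $1-\Pi$ supported off $R$. Then $\Pi$ commutes with $d$, and $T=(1-\Pi)T\Pi$. Define
$$h=(1-\Pi-d\Pi)\,1_n+T+T^* .$$
This satisfies condition 1, and $h-1$ is supported off $I$. Moreover,
$$h=(1+T)^*\big[(1-\Pi)-(d\Pi+T^*T)\big](1+T),\qquad T^2=0 .$$
Therefore
$$\ker h=\{u:\ du=0,\ Tu=0\}=\ker(d+T^*T),$$
and condition 2 for $h$ follows from condition 2 for $d+T^*T$.

We check condition 3. Let $u\in\ker h$. Its left support lies in $\{d=0\}\subset R$. So the components of $u$ are killed by the derivatives of $\Pi$, $d$ and $T^*$, and by every $\chi'B_{ab}$.

The summands of $T$ have disjoint left supports. Hence $\chi B_{ac}u^c=0$ and $C_{ac}u^c=0$ separately for each $J$. Since $\mathcal D_a\mathcal D_bw^d=(\mathcal D_a\mathcal D_bw^d)\chi$, equation (11) gives $K_{abc}(T)u^c=0$. This proves condition 3.

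### Step 5: the spectral gap and the dimension of the kernel

The GNS representation of $\tau$ is the direct integral over $x\in\mathbb T$ of representations $\pi_x$ on $\ell^2(\mathbb Z^n/\mathbb Z(1,0,\dots,0))$. The basis vector $\delta_\nu$ has *position* $x+t(\nu)$. Functions act by their value at the position, and $U^m$ sends $\delta_\nu$ to a unimodular multiple of $\delta_{\nu+m}$. We have
$$\tau(a)=\int_{\mathbb T}\langle\delta_0,\pi_x(a)\delta_0\rangle\,dx .$$
Translation by $\nu$ identifies $\pi_{x+t(\nu)}$ with $\pi_x$, up to a diagonal unitary.

Suppose that $\nu$ has position $y\in J$. Its *block* is the span of the spaces $\delta_{\nu-m_p-m_q}\otimes\mathbb C^n$, $p\le q$. Different blocks are orthogonal, by Step 1. The symmetrized products of the $m_p$ form a basis of the symmetric tensors. So the formula
$$u^c_{ab}=\langle\delta_\nu,\pi_x(B_{ab})u^c\rangle$$
identifies the block with $\mathcal V$. On this block, $d$ acts as the scalar $d_J(y)$.

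The operator $\pi_x(d+T^*T)$ couples two blocks only when they belong to $\nu$ and $\nu+m_0$, with $\nu$ at a position in $\Delta$. It is therefore the direct sum of an operator $\ge1$ and finite matrices of the following two kinds.

*Single blocks, with $x_0+4\varepsilon<y<x_0+r-4\varepsilon$.* Here $d=0$, and the kernel is defined by the $n$ independent equations $u^c_{ac}=0$. The nullity is $n(s-1)$.

*Pairs of blocks at $y\in\Delta$ and $y+r$.* There are three cases.

* If $y<x_0-2\varepsilon$, then $d>0$ on the first block, $d=0$ on the second, and $\beta$ vanishes near $y$. The kernel is that of a single block, so the nullity is $n(s-1)$.
* If $y>x_0+2\varepsilon$, the same holds with the two blocks exchanged and $\alpha$ in place of $\beta$.
* If $|y-x_0|\le2\varepsilon$, then $d=0$ on both blocks. There are $n$ equations from $\chi B$ on each block and $n(s-1)$ equations from $C$. One of $\alpha,\beta$ equals $1$ near $y$. Restricted to the corresponding block, the equations from $\chi B$ and $C$ are equivalent to the vanishing of the $ns$ independent forms (13), with $\theta=0$ or $\theta=1$ respectively. The remaining $n$ equations involve only the other block. So all $ns+n$ equations are independent, and the nullity is $2ns-(ns+n)=n(s-1)$.

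Up to diagonal unitaries, the matrices of each kind belong to finitely many continuous families, parametrized by compact intervals of $y$, with constant nullity. Their nonzero eigenvalues are therefore bounded away from $0$. This proves condition 2.

For each $J$, the single blocks and pairs are together parametrized by $y\in[x_0-4\varepsilon,x_0+r-4\varepsilon)$, an interval of length $r$. Integrating the diagonal entries of the kernel projection gives
$$\dim\ker h=n(s-1)\sum_Jr .$$
Since $n-\dim M=n(s-1)\sum_J|J|$, inequality (12) gives (10). This completes the proof of the Main Theorem. ∎

## References

[AH] J. Arnlind, V. Hildebrandsson, *On the existence of noncommutative Levi-Civita connections in derivation based calculi*, arXiv:2505.13984.

[ATN] J. Arnlind, A. Tiger Norkvist, *Noncommutative minimal embeddings and morphisms of pseudo-Riemannian calculi*, arXiv:1906.03885.

[AW] J. Arnlind, M. Wilson, *Riemannian curvature of the noncommutative 3-sphere*, J. Noncommut. Geom. 11 (2017), 507–536; arXiv:1505.07330.

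[El] G. A. Elliott, *On the K-theory of the C\*-algebra generated by a projective representation of a torsion-free discrete abelian group*, in: Operator Algebras and Group Representations I, Pitman, 1984, 157–184.

[FMR] A. Flamant, B. Mesland, A. Rennie, *Comparison of Levi-Civita connections in noncommutative geometry*, J. Geom. Phys. 219 (2026), 105690.

[HH] M. Horodecki, P. Horodecki, *Reduction criterion of separability and limits for a class of distillation protocols*, Phys. Rev. A 59 (1999), 4206–4216.

[Lü] W. Lück, *L²-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.

[Ri] M. A. Rieffel, *Projective modules over higher-dimensional non-commutative tori*, Canad. J. Math. 40 (1988), 257–338.

[Ro] J. Rosenberg, *Levi-Civita's theorem for noncommutative tori*, SIGMA 9 (2013), 071.

[Sö] J. Söderberg, *Graded Betti numbers and h-vectors of level modules*, arXiv:math/0612047.

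[TN] A. Tiger Norkvist, *Projective real calculi and Levi-Civita connections*, arXiv:2309.05191.
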